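\documentclass[10pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\E}[1]{\mathbb{E}\left\{#1\right\}}
\newcommand{\pk}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}

\begin{document}

\title[The double-sum theorem for sojourn times]{A short proof of the uniform double-sum theorem for sojourn times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} D\k{e}bicki, Hashorva, Liu and Michna gave three conditions which determine the limit law of the sojourn time of a continuous random field above a high level, given that the level is exceeded. We obtain their theorem by taking the expectation of one pathwise inequality. The sojourn indicator is centred at the unknown conditional probability, so neither the tail of the sojourn time nor that of the supremum has to be approximated. The argument also shows that, at every level, the error is at most the sum of the three quantities which the conditions require to be small.

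\section{Introduction \& Main Result}\label{s.intro}

Consider a random field $X$ with almost surely continuous sample paths on compact sets $E_u\subset\R^d$, $u>0$, and write
$$A_u\coloneqq\{t\in E_u: X(t)>u\}.$$
The Lebesgue measure $\Vol(A_u)$ is the sojourn time of $X$ above $u$. To describe the size of a high excursion, one looks for a scale $v(u)>0$ and a function $\bar F$ such that, for all $x\ge0$,
\begin{equation}\label{goal}
\begin{split}
&\lim_{u\to\infty}\pk{\Vol(A_u)>v(u)x \,\Big|\, \Vol(A_u)>0}\\
&\qquad=\lim_{u\to\infty}\pk{\Vol(A_u)>v(u)x \,\Big|\, \sup_{t\in E_u}X(t)>u}=\bar F(x).
\end{split}
\end{equation}

The study of high sojourns goes back to Berman \cite{Berman82,Berman92}. The double-sum method, developed for suprema by Pickands \cite{Pickands} and Piterbarg \cite{Pit96}, was adapted to sojourns of Gaussian processes in \cite{DHPM,DLM}. D\k{e}bicki, Hashorva, Liu and Michna \cite[Thm 1.1]{DHLM} turned it into a criterion for \eqref{goal} that applies to general continuous fields. The method has since been extended to vector-valued Gaussian fields \cite{DHM} and, through adapted Bonferroni inequalities, to other path functionals \cite{INS}. We know of no proof of the general criterion other than the original one, and the purpose of this note is to give a simpler one.

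For a Borel set $B\subset E_u$ put
$$p_u(B)\coloneqq\pk{A_u\cap B\ne\emptyset}=\pk{\sup_{t\in B}X(t)>u}$$
and, if $p_u(B)>0$,
$$\pi_u(x,B)\coloneqq\frac{\pk{\Vol(A_u\cap B)>v(u)x}}{p_u(B)},\qquad x\ge0.$$
Thus $\pi_u(x,E_u)$ is the second conditional probability in \eqref{goal}. For $n\ge1$ let $I_k(u,n)$, $k\in K_{u,n}$, be a non-empty countable family of Borel subsets of $E_u$, called blocks, and let $E(u,n)$ be their union. Given real functions $\bar F_n$ on $[0,\infty)$, define
\begin{align*}
\ve_1(u,n)&\coloneqq\frac{p_u(E_u\setminus E(u,n))}{p_u(E(u,n))},\\
\ve_2(u,n,x)&\coloneqq\sup_{k\in K_{u,n}}\bigl|\pi_u(x,I_k(u,n))-\bar F_n(x)\bigr|,\\
\ve_3(u,n)&\coloneqq\frac{\sum_{i,j\in K_{u,n},\,i\ne j}\pk{A_u\cap I_i(u,n)\ne\emptyset,\ A_u\cap I_j(u,n)\ne\emptyset}}{\sum_{k\in K_{u,n}}p_u(I_k(u,n))}.
\end{align*}
These quantities are defined when every $p_u(I_k(u,n))$ is positive and their sum is finite. (If the single sum in $\ve_3$ diverges, so does the double sum, and the ratio has no meaning.) In this notation the conditions of \cite{DHLM} are:
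\begin{itemize}
\item[A1)] $\lim_{n\to\infty}\limsup_{u\to\infty}\ve_1(u,n)=0$.
\item[A2)] For all $x\ge0$ we have $\lim_{u\to\infty}\ve_2(u,n,x)=0$, $n\ge1$, and the limit $\bar F(x)\coloneqq\lim_{n\to\infty}\bar F_n(x)$ exists in $(0,1]$.
\item[A3)] $\lim_{n\to\infty}\limsup_{u\to\infty}\ve_3(u,n)=0$.
\end{itemize}

\begin{theo}\label{th1}
For all $x\ge0$ and all $u,n$ for which the right-hand side is defined,
\begin{equation}\label{bound}
\bigl|\pi_u(x,E_u)-\bar F_n(x)\bigr|\le\ve_1(u,n)+\ve_2(u,n,x)+\ve_3(u,n).
\end{equation}
If A1)--A3) hold, then for all $x\ge0$
\begin{align}
\lim_{u\to\infty}\pk{\Vol(A_u)>v(u)x \,\Big|\, \sup_{t\in E_u}X(t)>u}&=\bar F(x),\label{lim1}\\
\lim_{u\to\infty}\pk{\Vol(A_u)>v(u)x \,\Big|\, \Vol(A_u)>0}&=\bar F(x)/\bar F(0).\label{lim2}
\end{align}
In that case \eqref{goal} holds if and only if $\bar F(0)=1$. The latter is automatic when the two conditioning events coincide, in particular when each $E_u$ is the closure of its interior.
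\end{theo}

In \cite{DHLM} it is further assumed that $p_u(E_u)\to0$ and that the blocks are compact, disjoint and at least two in number. None of this is needed here. One point of the original statement (we refer throughout to its arXiv version) needs care. It asserts \eqref{goal} with no mention of $\bar F(0)$, because its proof treats the two conditioning events as equal. They are equal on intervals and rectangles, hence in all the applications in \cite{DHLM}. On a general compact set the first equality in \eqref{goal} can fail, see Section \ref{s.isolated}. Theorem \ref{th1} therefore gives \eqref{goal} in every case in which the original assertion is true.

The proof in \cite{DHLM} first replaces $E_u$ by $E(u,n)$ and sets aside the case of one block. It then bounds the numerator and the denominator of $\pi_u(x,E(u,n))$ from both sides by Bonferroni-type arguments, and finally compares upper and lower limits of the resulting quotients. We replace these steps by one estimate for the set function
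\begin{equation}\label{f}
f(B)\coloneqq\I\bigl(\Vol(B)>v(u)x\bigr)-\pi_u(x,E_u)\,\I(B\ne\emptyset).
\end{equation}
Since $f(A_u)$ has mean zero, comparing it with the sum of its analogues over the blocks leaves no global probability to be estimated.

The underlying observation, that an excursion typically lies in a single block, belongs to the double-sum method and is also the basis of the proof in \cite{DHLM}. Writing the single and double sums as factorial moments of a count is classical, see \cite{GS}. Functionals that vanish on blocks without exceedances are familiar from the theory of cluster functionals, see \cite{DR}, and \eqref{f} is an instance of the usual linearisation of a ratio. Our contribution is to combine these devices so that they give \eqref{bound} directly.

The rest of the note is organised as follows. Section \ref{s.examples} contains two examples, which play no role in the proof of Theorem \ref{th1}. The proofs are in Section \ref{s.proofs} and use no result from the works cited above.

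\section{Illustrating examples}\label{s.examples}

\subsection{Sojourns of stationary random fields}
In the applications in \cite{DHLM}, condition A3) is checked by extracting double-sum estimates from the proofs of earlier theorems on suprema. For stationary fields our argument needs only the conclusion of such a theorem. It also yields the existence of the limit in $n$.

Let $X(t)$, $t\in\R^d$, be stationary with almost surely continuous sample paths. For positive functions $T_i,v_i$ with $T_i(u)/v_i(u)\to\infty$ as $u\to\infty$, $i=1,\dots,d$, set
$$E_u=\prod_{i=1}^d[0,T_i(u)],\qquad I(u,n)=\prod_{i=1}^d[0,nv_i(u)],\qquad v(u)=\prod_{i=1}^dv_i(u).$$

\begin{prop}\label{stat}
Suppose that for some positive function $\Xi$ the finite limits
\begin{equation}\label{local}
D_n(x)\coloneqq\lim_{u\to\infty}\frac{\pk{\Vol(A_u\cap I(u,n))>v(u)x}}{\Xi(u)},\qquad x\ge0,\ n\ge1,
\end{equation}
exist, and that
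\begin{equation}\label{global}
\lim_{u\to\infty}\frac{v(u)\,p_u(E_u)}{\Vol(E_u)\,\Xi(u)}=\lim_{n\to\infty}\frac{D_n(0)}{n^d}=C\in(0,\infty).
\end{equation}
Then $D_n(x)/n^d$ converges to a limit $D(x)$ uniformly in $x\ge0$, and \eqref{goal} holds with $\bar F=D/C$.
\end{prop}

In the Gaussian setting \eqref{global} is the form taken by Pickands' theorem, $C$ is a Pickands constant and $D(x)$ is a Berman constant. The local limit \eqref{local}, like A2), has to be verified for the model at hand.

\subsection{Parameter sets with isolated points}\label{s.isolated}
The factor $\bar F(0)$ cannot be dropped from \eqref{lim2}. For all $u,n$ take the blocks $I_1=[0,1]\cup\{2\}$ and $I_2=[3,4]\cup\{5\}$, and let $E_u=I_1\cup I_2$ and $v(u)=1/u$. Let $Y$ be a unit exponential random variable and let $J$ be independent of $Y$ and uniform on $\{0,2,3,5\}$. Put $X(t)=Y(1+J-t)$ on the connected component of $E_u$ containing $J$, and $X(t)=0$ on the other three.

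The set $A_u$ is non-empty exactly when $Y>u$, and it meets at most one block. Hence $p_u(E_u)=e^{-u}$ and $\ve_1=\ve_3=0$. On $\{Y>u\}$ its volume is $1-u/Y$ if $J\in\{0,3\}$ and $0$ otherwise. Consequently, for $k=1,2$ and $u>x$,
$$\pi_u(x,I_k)=\tfrac12e^{-ux/(u-x)}\to\tfrac12e^{-x},\qquad u\to\infty.$$
All the hypotheses of \cite[Thm 1.1]{DHLM} are satisfied with $\bar F_n(x)=\bar F(x)=e^{-x}/2$, whereas the first limit in \eqref{goal} equals $e^{-x}$.

\section{Proofs}\label{s.proofs}

After discarding a null set we may assume that all paths of $X$ are continuous. The suprema and volumes below are then random variables.

\subsection{Proof of Theorem \ref{th1}}
Fix $u,n,x$ and abbreviate
\begin{gather*}
A=A_u,\qquad U=E(u,n),\qquad I_k=I_k(u,n),\\
p_k=p_u(I_k),\qquad \pi_k=\pi_u(x,I_k),\qquad \pi=\pi_u(x,E_u).
\end{gather*}
The function $f$ in \eqref{f} vanishes at $\emptyset$, takes its values in $[-\pi,1-\pi]$, and satisfies
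$$\E{f(A)}=0,\qquad \E{f(A\cap I_k)}=p_k(\pi_k-\pi).$$
Let $N$ be the number of blocks that $A$ meets. Then $S\coloneqq\E{N}=\sum_kp_k<\infty$ and $\E{N(N-1)}=S\ve_3$. We claim that almost surely
\begin{equation}\label{path}
\Bigl|f(A)-\sum_kf(A\cap I_k)\Bigr|\le\I(A\not\subset U)+N\,\I(N\ge2).
\end{equation}
If $N\le1$, the sum equals $f(A\cap U)$, which is within $1$ of $f(A)$ and equals it when $A\subset U$. If $N\ge2$, only the $N$ blocks met by $A$ contribute to the sum. One of these terms is within $1$ of $f(A)$, and each of the other $N-1$ has modulus at most $1$. This proves \eqref{path}.

As $\sum_k|f(A\cap I_k)|\le N$, we may take expectations term by term. Dividing by $S\ge p_u(U)$ and using $N\,\I(N\ge2)\le N(N-1)$, we get
\begin{equation}\label{mean}
\Bigl|\pi-\sum_k\frac{p_k}{S}\,\pi_k\Bigr|\le\frac{p_u(E_u\setminus U)+\E{N\,\I(N\ge2)}}{S}\le\ve_1+\ve_3.
\end{equation}
Every $\pi_k$ is within $\ve_2$ of $\bar F_n(x)$, hence so is their weighted mean, and \eqref{bound} follows.

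Under A1)--A3), letting $u\to\infty$ and then $n\to\infty$ in \eqref{bound} gives \eqref{lim1}. This implies \eqref{lim2}, since the probability there equals $\pi_u(x,E_u)/\pi_u(0,E_u)$. If the conditioning events coincide, then $\pi_u(0,E_u)=1$ and so $\bar F(0)=1$. They do coincide when $E_u$ is the closure of its interior: the relatively open set $A_u$, if non-empty, then meets that interior and so contains a ball. \hfill$\Box$

\subsection{Proof of Proposition \ref{stat}}
Fix $n$ so large that $D_n(0)>0$, and put $m_i=\lfloor T_i(u)/(nv_i(u))\rfloor$. Take as blocks the $M=\prod_im_i$ translates of $I(u,n)$ by the vectors $(k_1nv_1(u),\dots,k_dnv_d(u))$ with integers $0\le k_i<m_i$. Since $I(u,n)$ is the closure of its interior, \eqref{local} at $x=0$ gives $p_u(I(u,n))\sim D_n(0)\Xi(u)$. By stationarity, in the notation of the previous proof, all the $\pi_k$ are equal and, as $u\to\infty$,
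$$\pi_k\to\frac{D_n(x)}{D_n(0)},\qquad S\sim\frac{\Vol(E_u)}{n^dv(u)}\,D_n(0)\,\Xi(u).$$
The set $E_u\setminus U$ is covered by $\prod_i(m_i+1)-M=o(M)$ further translates, so $p_u(E_u\setminus U)=o(S)$. Together with \eqref{global} this yields
$$\lim_{u\to\infty}\frac{p_u(U)}{S}=\lim_{u\to\infty}\frac{p_u(E_u)}{S}=\frac{Cn^d}{D_n(0)}\eqqcolon\theta_n .$$
Now $N\,\I(N\ge2)\le2(N-\I(N\ge1))$, and the right-hand side has mean $2(S-p_u(U))$. The first inequality in \eqref{mean} therefore gives
$$\limsup_{u\to\infty}\Bigl|\pi_u(x,E_u)-\frac{D_n(x)}{D_n(0)}\Bigr|\le2(1-\theta_n),\qquad x\ge0.$$
Thus the upper and lower limits of $\pi_u(x,E_u)$, which do not depend on $n$, differ by at most $4(1-\theta_n)$. Since $\theta_n\to1$, they have a common value $\bar F(x)$, and
$$\sup_{x\ge0}\Bigl|\bar F(x)-\frac{D_n(x)}{D_n(0)}\Bigr|\le2(1-\theta_n).$$
As $D_n(0)/n^d\to C$, it follows that $D_n/n^d\to C\bar F$ uniformly. Finally, $E_u$ is the closure of its interior, so the two conditional probabilities in \eqref{goal} are equal. \hfill$\Box$

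\end{document}
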